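\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bF}{\mathbf F}
\newcommand{\be}{\mathbf e}

\title{The Ginzburg-Weinstein linearization on the complex crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

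\begin{abstract}
We prove that, for every complex semisimple group and every real regular irregular type, the Ginzburg-Weinstein linearization given by Stokes matrices extends holomorphically to the Akhiezer-Gindikin crown, and to no larger invariant domain. The corresponding complex solutions of the isomonodromy equation have no poles on the Weyl chamber. For ${\rm GL}_n$ we also extend the Alekseev-Meinrenken diffeomorphism to a Poisson biholomorphism onto an explicit dense open set.
\end{abstract}

\section{Introduction and the main results}
Let $G$ be a connected, simply connected complex semisimple group with compact real form $K$. By a theorem of Ginzburg and Weinstein \cite{GW}, the dual Poisson Lie group $K^*$ is globally isomorphic to the linear Poisson manifold $\mathfrak k^*$. These two spaces are real forms of holomorphic Poisson manifolds $G^*$ and $\g^*$, which are not isomorphic: the bracket of $\g^*$ vanishes at one point, and that of $G^*$ at infinitely many. This raises the following problem: \emph{how far into $G^*$ does the linearization extend?}

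Holomorphic linearizations near the identity are constructed in \cite{B1,B2}; see \cite{AM2} for a general local linearization theorem. The Taylor series of the one defined by Stokes matrices is computed in \cite{BTL}. Away from the identity, the underlying inverse monodromy problem can be obstructed along the Malgrange divisor \cite{Mal}, which is transcendental and moves with the irregular type. The global results of \cite{AM,B1,B2,Xu}, and the recent one for a third order pole \cite{Xu2}, concern the Hermitian real form. In this paper we solve the problem for two linearizations, which we now recall.

The first is due to Boalch. Put $\fp=\I\mathfrak k$, and write $X\mapsto X^*$, $g\mapsto g^*$ for the antiholomorphic anti-involutions of $\g$ and $G$ that fix $\fp$ and $\exp\fp$. Choose a maximal abelian subspace $\fa\subset\fp$ and an open Weyl chamber $\fa_+$. Let $\h=\fa+\I\fa$, $H=\exp\h$, and let $N_\pm$ be the unipotent subgroups of the positive and negative roots. The complex dual group is
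\[
G^*=\{s=(s_-,s_+,\Lambda)~|~\Lambda\in\h,\ s_\pm\in e^{\pm\Lambda/2}N_\pm\},
\]
with the componentwise product. Its real form $K^*$ is given by $\Lambda\in\fa$ and $s_-^{-1}=s_+^*$. The map $s\mapsto s_-^{-1}s_+$ identifies $K^*$ with $\exp\fp$. For $u\in\fa_+$ and $A\in\g$, the system
\begin{equation}\label{ode}
\frac{dF}{dz}=\left(\I u-\frac{1}{2\pi\I}\frac{A}{z}\right)F
\end{equation}
has Stokes data $\nu(u,A)\in G^*$, see Definition \ref{defstokes}. Identify $\g$ with $\g^*$ by a suitable multiple of the Killing form.

\begin{thm}\cite{B1,B2}\label{boalch}
For each $u\in\fa_+$, the map $\nu(u)\colon\g\to G^*$ is holomorphic and Poisson. It restricts to a Poisson diffeomorphism $\fp\to K^*\cong\exp\fp$.
\end{thm}

The second linearization is due to Alekseev and Meinrenken. Identify ${\rm U}(n)^*$ with the cone $\Herm^+(n)$ of positive definite matrices by $s\mapsto s_+^*s_+$. Let $A^{(k)}$ be the upper left $k\times k$ corner of a matrix $A$. Let $\Herm_0(n)$ be the set of Hermitian matrices for which the spectra of consecutive corners interlace strictly.

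\begin{thm}\cite{AM}\label{am}
There is a Poisson diffeomorphism $\Gamma_{AM}\colon\Herm(n)\to\Herm^+(n)$ which exponentiates the eigenvalues of every corner, commutes with the Gelfand-Tsetlin torus action on $\Herm_0(n)$, and maps each connected component of the set of real matrices in $\Herm_0(n)$ into itself.
\end{thm}

To state our results, set
\[
\omega=\{Y\in\fa~|~|\alpha(Y)|<\pi\text{ for all roots }\alpha\},\qquad
\Xi=\{g^*e^{\I Y}g~|~g\in G,\ Y\in\omega\}.
\]
The domain $\Xi\subset G$ is the \emph{complex crown} \cite{AG} of the symmetric space $\exp\fp$. The Gauss decomposition realizes it as an open subset of $G^*$ containing $K^*$, see Section \ref{seccrown}. So we can form, in the group $G^*$, the larger open set $\Xi\cdot\Xi^{-1}$. Finally, put
\[
\g_0=\{A\in\g~|~\text{every eigenvalue of }\ad_A\text{ has imaginary part in }(-2\pi,2\pi)\}.
\]

\begin{thm}\label{main}
Let $u\in\fa_+$.
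\begin{itemize}
\item[(a)] The map $\nu(u)$ is a Poisson biholomorphism from $\g_0$ onto an open subset of $G^*$ that contains $\Xi\cdot\Xi^{-1}$. In particular, the Ginzburg-Weinstein map $\nu(u)^{-1}\colon\exp\fp\to\fp$ extends to a holomorphic Poisson open embedding $\Xi\to\g$.
\item[(b)] Let $U\subset G$ be a connected open set that contains $\exp\fp$ and is invariant under conjugation by $K$. If $\nu(u)^{-1}$ extends holomorphically from $\exp\fp$ to $U$, then $U\subset\Xi$.
\end{itemize}
\end{thm}

Thus the largest invariant domain of holomorphy does not depend on $u$. It is the same domain that governs the holomorphic extension of representations \cite{KS}. The proof of (b) applies to every linearization that intertwines the moment maps $[A]$ and $\Lambda$ of the maximal torus, where $[A]$ is the $\h$-component of $A$. So no such linearization extends to a larger invariant domain.

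The Stokes data of \eqref{ode} are the first integrals of the isomonodromy equation \cite{JMU,B2}
\begin{equation}\label{iso}
dA=\frac1{2\pi\I}\,[A,\ad_u^{-1}\ad_{du}A].
\end{equation}
Solutions with values in $\fp$ stay on a compact orbit, so they cannot blow up. Complex solutions in general have movable poles. As an application of Theorem \ref{main}, we get an explicit open set of complex solutions without real poles.

\begin{cor}\label{polefree}
Let $u_0\in\fa_+$ and $A_0\in\g_0$ satisfy $\nu(u_0,A_0)\in\Xi\cdot\Xi^{-1}$. Then the solution of \eqref{iso} with $A(u_0)=A_0$ is real analytic on all of $\fa_+$. Every point of $\Xi\cdot\Xi^{-1}$ is the Stokes data of exactly one such solution.
\end{cor}

For the Alekseev-Meinrenken map we need no invariance assumption, and both the source and the target can be described. For an open set $\Omega\subset\CC$, let $\Mat(\Omega)$ be the set of complex $n\times n$ matrices $A$ such that every corner $A^{(k)}$, $1\le k\le n$, has its spectrum in $\Omega$. Put
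\[
\Sigma=\{z\in\CC~|~|{\rm Im}\,z|<\pi\},\qquad \Pi=\CC\setminus(-\infty,0].
\]

\begin{thm}\label{cxam}
The map $\Gamma_{AM}$ extends to a Poisson biholomorphism
\[\Gamma\colon\Mat(\Sigma)\to\Mat(\Pi).\]
The set $\Mat(\Pi)$ is open and dense in the space of all matrices, and $\Gamma^{-1}$ has no limit at any point of its complement. Moreover, $\Gamma$ restricts to a real analytic Poisson diffeomorphism between the real points of the two domains.
\end{thm}

In particular $\Gamma_{AM}$ is real analytic. The last assertion linearizes the dual group of the split form ${\rm GL}_n(\RR)$ on an open set that contains all totally positive matrices, since their corners have positive spectra.

Let us indicate where the ideas come from. For ${\rm GL}_n$, the solvability statement in Theorem \ref{main} is close to the factorization theorem of Gohberg and Krein \cite{GoK} and to the vanishing lemma of Zhou \cite{Zh}, which treat jump matrices $M$ with $M+M^*>0$. We keep their device of pairing a solution with its reflection. For a general $G$ and $M\in\Xi$, the numbers $\langle Mw,w\rangle$ are not confined to a half plane, and the usual integral identity gives nothing. We work instead with highest weight vectors and the argument principle, and we control the two singular points by Hurwitz's theorem. For Theorem \ref{cxam} we use the explicit formula for $\Gamma_{AM}$ on $\Herm_0(n)$ found by Xu \cite{Xu}. We rederive it in a form that turns into a contour integral. The square roots involved also occur, as formal power series, in the work of Appel and Gautam \cite{ApG}.

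We do not determine the whole image $\nu(u)(\g_0)$, and we do not claim that $\Xi\cdot\Xi^{-1}$ contains all pole free data. We also do not know of a statement of the above problem as a conjecture in the literature.

\vspace{2mm}
Section \ref{sec2} collects the facts on Stokes data and on the crown, and shows that two families of paths stay in the crown. Section \ref{sec3} proves Theorem \ref{main} and Corollary \ref{polefree}. Section \ref{sec4} proves Theorem \ref{cxam}.

\section{Stokes data and the complex crown}\label{sec2}
Section \ref{secstokes} fixes our conventions for Stokes data, and Section \ref{secinj} shows that these data determine $A\in\g_0$. Section \ref{seccrown} recalls the structure of the crown. Section \ref{secpaths} proves the two lemmas that will be used at $z=0$ and $z=\infty$. Estimates on $G$ refer to a fixed faithful representation, and all powers use the principal branch of the logarithm.

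\subsection{Canonical solutions and Stokes data}\label{secstokes}
Let $u\in\fa_+$, $A\in\g$ and $\Lambda=[A]$. By \cite{B2}, the system \eqref{ode} has unique $G$-valued solutions $F_R$ on $\CC\setminus\RR_{\le0}$ and $F_L$ on $\CC\setminus\RR_{\ge0}$ such that
\begin{equation}\label{asy}
F_R=\big(1+O(z^{-1})\big)e^{\I uz}z^{-\frac{\Lambda}{2\pi\I}},\qquad
F_L=\big(1+O(z^{-1})\big)e^{\I uz}(-z)^{-\frac{\Lambda}{2\pi\I}}
\end{equation}
as $z\to\infty$ in closed subsectors of their domains.

\begin{defi}\label{defstokes}
The Stokes data $\nu(u,A)=(s_-,s_+,\Lambda)\in G^*$ are defined by
\begin{equation}\label{jump}
F_L=F_R\,s_\pm\quad\text{for}\quad\pm{\rm Im}\,z>0.
\end{equation}
\end{defi}

We use two further known facts. The first is the $G$-valued form of the Malgrange-Sibuya theorem.

\begin{pro}\cite{B2}\label{known}
\begin{itemize}
\item[(a)] For every $u\in\fa_+$ and $s\in G^*$ there are holomorphic $G$-valued functions $F_R,F_L$, defined for large $|z|$ in the two slit planes, which satisfy \eqref{asy} and \eqref{jump}.
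\item[(b)] The map $\nu$ is real analytic on $\fa_+\times\g$. A real analytic family $A(u)\in\g_0$ with constant Stokes data satisfies \eqref{iso}.
\end{itemize}
\end{pro}

\subsection{Injectivity on the strip}\label{secinj}
The next two statements are of a standard kind, and we include the short proofs.

\begin{lem}\label{exp}
The exponential map is an open embedding of $\g_0$ into $G$.
\end{lem}
\begin{proof}
Its differential is invertible on $\g_0$, because $\ad_X$ has no eigenvalue in $2\pi\I\mathbb Z\setminus\{0\}$. Let $e^X=e^{X'}$ with $X,X'\in\g_0$. By uniqueness of the real Jordan decomposition, $X$ and $X'$ have the same hyperbolic and nilpotent parts, and their elliptic parts $X_e,X_e'\in\g_0$ have the same exponential. The fixed subalgebra of $\Ad(e^{X_e})$ is the centralizer of $X_e$, and it contains $X_e'$. So after conjugation $X_e=\I Y$ and $X_e'=\I Y'$ with $Y,Y'\in2\omega$.

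Since $G$ is simply connected, $Y-Y'$ lies in $2\pi Q^\vee$, where $Q^\vee$ is the coroot lattice. The union of the closed alcoves around the origin is a fundamental domain for $2\pi Q^\vee$, and $2\omega$ is its interior. Hence $Y=Y'$.
\end{proof}

\begin{pro}\label{inj}
The restriction of $\nu(u)$ to $\g_0$ is an open embedding.
\end{pro}
\begin{proof}
For $A\in\g_0$ the singular point $z=0$ is non-resonant. Therefore $F_L=k(z)(-z)^{-X/2\pi\I}$, where $k\colon\CC\to G$ is holomorphic and $X$ is conjugate to $A$. Comparing the two boundary values of $F_L$ on $\RR_{>0}$ with \eqref{jump} gives $e^X=s_-^{-1}s_+$. By Lemma \ref{exp}, $X$ is determined by the Stokes data.

Let $A,\widetilde A\in\g_0$ have the same Stokes data. Then $\widetilde F_LF_L^{-1}$ and $\widetilde F_RF_R^{-1}$ glue to a function on $\CC^\times$. It is holomorphic at $0$ by the previous paragraph, and it tends to $1$ at $\infty$ by \eqref{asy}. Hence it equals $1$, and $A=\widetilde A$. An injective holomorphic map between manifolds of equal dimension is an open embedding.
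\end{proof}

\subsection{The crown}\label{seccrown}
Let
\[\mathcal I=\{M\in G~|~g^*Mg\in N_-HN_+\text{ for all }g\in G\}.\]
Since $G=KHN_+$, it is enough to test $g\in K$. In particular $\mathcal I$ is open. The following known results are stated for the symmetric space $G/K$, whose complexification is $G$.

\begin{thm}\label{crown}
\begin{itemize}
\item[(a)] \cite{AG} The crown $\Xi$ is open in $G$ and contractible.
\item[(b)] \cite{Ba,Hu,KS,Ma} It is the connected component of $\mathcal I$ that contains $1$.
\item[(c)] \cite{GK} Write $M\in\Xi$ as $M=n_-e^{\Lambda(M)}n_+$, where $n_\pm\in N_\pm$ and $\Lambda\colon\Xi\to\h$ is holomorphic with $\Lambda(1)=0$. Then ${\rm Im}\,\Lambda(g^*e^{\I Y}g)$ lies in the convex hull of the Weyl group orbit of $Y$. In particular $\Lambda(\Xi)\subset\fa+\I\omega$.
\end{itemize}
\end{thm}

We regard $\Xi$ as an open subset of $G^*$ through
\begin{equation}\label{lift}
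M=n_-e^{\Lambda}n_+\ \longmapsto\ s=(e^{-\Lambda/2}n_-^{-1},\,e^{\Lambda/2}n_+,\,\Lambda),\qquad \Lambda=\Lambda(M),
\end{equation}
so that $M=s_-^{-1}s_+$. By definition, $\Xi$ is invariant under $M\mapsto g^*Mg$, and it contains $\exp(\fa+\I\omega)$.

For a fundamental weight $\lambda$, let $V_\lambda$ be the irreducible representation with highest weight $\lambda$. Give it a $K$-invariant Hermitian product, linear in the first variable, so that $\langle gv,w\rangle=\langle v,g^*w\rangle$. Let $v_\lambda$ be a unit highest weight vector, and let $\mathcal C_\lambda=G\cdot v_\lambda$. The big cell $N_-HN_+$ is the set where all the functions $\langle Mv_\lambda,v_\lambda\rangle$ are nonzero. Hence
\begin{equation}\label{test}
M\in\mathcal I\iff\langle Mw,w\rangle\ne0\ \text{ for all fundamental $\lambda$ and all }w\in\mathcal C_\lambda .
\end{equation}

\begin{lem}\label{wind}
For continuous loops $W\colon S^1\to\Xi$ and $w\colon S^1\to\mathcal C_\lambda$, the function $\langle Ww,w\rangle$ has no zeros and has winding number $0$.
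\end{lem}
\begin{proof}
Contract $W$ inside $\Xi$ to the constant loop $1$. By \eqref{test}, this deforms $\langle Ww,w\rangle$ in $\CC^\times$ to a positive function.
\end{proof}

\begin{lem}\label{log}
For $M_1,M_2\in\Xi$ there is a unique $X\in\g_0$ with $e^X=M_1^{-1}M_2$. It depends continuously on $(M_1,M_2)$.
\end{lem}
\begin{proof}
By Lemma \ref{exp}, only existence needs a proof. Choose $g\in G$ such that $b=g^{-1}M_1^{-1}M_2\,g$ lies in $HN_+$. The elements $M_j'=g^*M_jg$ of $\Xi$ satisfy $M_2'=M_1'b$. So the $H$-component of $b$ is $e^{\Lambda'}$, where
\[\Lambda'=\Lambda(M_2')-\Lambda(M_1')\in\fa+2\I\omega\]
by Theorem \ref{crown}(c). By the Jordan decomposition in $HN_+$, the element $b$ is conjugate to $e^{\Lambda'}e^Z$, with $Z$ nilpotent and fixed by $\Ad(e^{\Lambda'})$. As $|{\rm Im}\,\alpha(\Lambda')|<2\pi$ for all roots, $Z$ commutes with $\Lambda'$. Thus $e^{\Lambda'}e^Z=e^{\Lambda'+Z}$, and $\Lambda'+Z\in\g_0$.
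\end{proof}

\subsection{Two families of paths in the crown}\label{secpaths}
For matrices with positive definite real part, the first family is the weighted geometric mean; compare \cite{Dr}.

\begin{lem}\label{geod}
In the notation of Lemma \ref{log}, $M_1e^{tX}\in\Xi$ for all $t\in[0,1]$.
\end{lem}
\begin{proof}
Let $\mathcal U\subset\Xi\times\Xi$ be the set of pairs with this property. It is open and contains the diagonal. Since $\Xi\times\Xi$ is connected, it suffices to show that $\mathcal U$ is closed.

For $w\in\mathcal C_\lambda$, consider the entire function
\[
\phi_w(\tau)=\langle M_1e^{\tau X/2}w,\ e^{-\bar\tau X/2}w\rangle
=\langle M_1e^{({\rm Re}\,\tau)X}w',w'\rangle,\qquad w'=e^{-\bar\tau X/2}w\in\mathcal C_\lambda .
\]
For a pair in $\mathcal U$, it has no zeros in the strip $0<{\rm Re}\,\tau<1$, by \eqref{test}. Let $(M_1,M_2)\in\Xi\times\Xi$ be a limit of such pairs. Its function $\phi_w$ is a locally uniform limit of functions without zeros in the strip, and $\phi_w(0)\ne0$. By Hurwitz's theorem it has no zeros in the strip.

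For fixed $\tau$, the vector $w'$ runs over all of $\mathcal C_\lambda$ as $w$ does. So the path $M_1e^{tX}$ lies in $\mathcal I$. It starts in $\Xi$, hence it lies in $\Xi$ by Theorem \ref{crown}(b).
\end{proof}

Fix $u\in\fa_+$. For $M=n_-e^{\Lambda}n_+\in\Xi$, with $\Lambda=\Lambda(M)$, and for $0\le y<\infty$, put
\[
M[y]=(e^{yu}n_-e^{-yu})\,e^\Lambda\,(e^{-yu}n_+e^{yu}),\qquad M[\infty]=e^\Lambda .
\]
Since the positive roots are positive on $u$, this defines a continuous map $\Xi\times[0,\infty]\to G$.

\begin{lem}\label{contract}
We have $M[y]\in\Xi$ for all $M\in\Xi$ and $y\in[0,\infty]$.
\end{lem}
\begin{proof}
The set of $M\in\Xi$ with this property contains $1$. It is open because $[0,\infty]$ is compact. To see that it is closed, take $w\in\mathcal C_\lambda$ and consider the entire function of $\tau=y+\I x$
\[
\phi_w(\tau)=\langle e^{\tau u}n_-e^{-\tau u}e^\Lambda w,\ e^{-\bar\tau u}n_+^{-1}e^{\bar\tau u}w\rangle
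=\langle M[y]w',w'\rangle,
\]
where $w'=e^{-yu}n_+^{-1}e^{\bar\tau u}w$. The second equality uses that $e^{\I xu}$ is unitary. We have $\phi_w(0)\ne0$ for every $M\in\Xi$. As in Lemma \ref{geod}, Hurwitz's theorem on the half plane $y>0$ shows that for a limit point $M$ the path $M[y]$, $0\le y<\infty$, lies in $\mathcal I$, hence in $\Xi$. Finally $M[\infty]\in\Xi$ by Theorem \ref{crown}(c).
\end{proof}

\section{The holomorphic Ginzburg-Weinstein map}\label{sec3}
Section \ref{secproof} solves the inverse monodromy problem on $\Xi\cdot\Xi^{-1}$. Section \ref{secrest} proves the maximality of the crown and the absence of poles, and Section \ref{secex} spells out the case of matrices.

\subsection{Proof of Theorem \ref{main}(a)}\label{secproof}
Let $s_1,s_2\in\Xi\subset G^*$ correspond under \eqref{lift} to $M_1,M_2$, and put $\Lambda_j=\Lambda(M_j)$. Let
\[s=s_2s_1^{-1}=(s_-,s_+,\Lambda),\qquad\Lambda=\Lambda_2-\Lambda_1\in\fa+2\I\omega .\]
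By Theorem \ref{boalch} and Proposition \ref{inj}, it is enough to find $A\in\g_0$ with $\nu(u,A)=s$. The statement about extension then follows from $\fp\subset\g_0$. The construction takes four steps.

\vspace{2mm}
{\bf Step 1. A bundle with the given Stokes data.}
Define a holomorphic principal $G$-bundle $\mathcal P$ on $\CC^\times$ by two sections, $\bF_R$ over $\CC\setminus\RR_{\le0}$ and $\bF_L$ over $\CC\setminus\RR_{\ge0}$, glued by $\bF_L=\bF_Rs_\pm$ for $\pm{\rm Im}\,z>0$.

Take $F_R,F_L$ from Proposition \ref{known}(a). Then $\bF_RF_R^{-1}$ and $\bF_LF_L^{-1}$ glue to a section $\be_\infty$ on a punctured neighbourhood of $\infty$. Take $X\in\g_0$ with $e^X=M_1^{-1}M_2$, and put
\[\be_0=\bF_L\,s_{1,+}\,(-z)^{\frac X{2\pi\I}} .\]
On $\RR_{>0}$, the upper and lower boundary values of $\bF_Ls_{1,+}$ are $\bF_Rs_{2,-}M_2$ and $\bF_Rs_{2,-}M_1$. Those of $(-z)^{X/2\pi\I}$ are $e^{-X/2}z^{X/2\pi\I}$ and $e^{X/2}z^{X/2\pi\I}$. So $\be_0$ is single valued on $\CC^\times$. We extend $\mathcal P$ to $\mathbb P^1$ by declaring $\be_0$ and $\be_\infty$ to be holomorphic sections at $0$ and $\infty$.

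Over the upper and the lower half plane, consider the sections
\[\Psi_\pm=\bF_L\,s_{1,\pm}=\bF_R\,s_{2,\pm}.\]
They extend continuously to $\RR\setminus\{0\}$, and
\begin{equation}\label{rh}
\Psi_+=\Psi_-M_1\ \text{ on }\RR_{<0},\qquad\Psi_+=\Psi_-M_2\ \text{ on }\RR_{>0}.
\end{equation}

{\bf Step 2. The behaviour at the two singular points.}
Let $\be$ be any holomorphic section of $\mathcal P$ near $0$, or near $\infty$. Write $\Psi_\pm=\be\,\psi_\pm$, and put
\begin{equation}\label{W}
W(z)=\psi_-(z)^{-1}\psi_+(\bar z),\qquad{\rm Im}\,z\le0 .
\end{equation}
This function is continuous. By \eqref{rh}, it equals $M_1$ for $z<0$ and $M_2$ for $z>0$. We claim that \emph{$W(z)\in\Xi$ when $z$ is close enough to $0$, respectively to $\infty$.}

Near $0$, write $\be_0=\be\,k(z)$ with $k$ holomorphic. Then
\[\psi_+=k(z)(-z)^{-\frac X{2\pi\I}},\qquad\psi_-=k(z)(-z)^{-\frac X{2\pi\I}}M_1^{-1}.\]
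For $-z=re^{\I\theta}$ with $0\le\theta\le\pi$, this gives
\[
W(z)=M_1\,e^{\frac{\theta X}{2\pi}}\,\varepsilon(z)\,e^{\frac{\theta X}{2\pi}},\qquad
\varepsilon(z)=r^{\frac X{2\pi\I}}\,k(z)^{-1}k(\bar z)\,r^{-\frac X{2\pi\I}} .
\]
Here $k(z)^{-1}k(\bar z)$ is the exponential of an element of $\g$ of size $O(r)$. Since $X\in\g_0$, we have $\|\Ad(r^{X/2\pi\I})\|=O(r^{-c})$ for some $c<1$. Hence $\varepsilon(z)\to1$ uniformly in $\theta$. So $W(z)$ approaches the compact path $M_1e^{tX}$, $0\le t\le1$, which lies in the open set $\Xi$ by Lemma \ref{geod}.

Near $\infty$, suppose first that ${\rm Re}\,z\ge0$. By \eqref{asy},
\[\psi_\pm=k(z)\,e^{\I uz}z^{-\frac\Lambda{2\pi\I}}s_{2,\pm},\]
where $k(z)=k_\infty(1+O(z^{-1}))$ on the closed right half plane, for some $k_\infty\in G$. Write $z=x-\I y=re^{-\I\theta}$ with $0\le\theta\le\pi/2$, and $M_2=n_-e^{\Lambda_2}n_+$. Substituting in \eqref{W}, we get
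\begin{equation}\label{Winf}
e^{yu}\,W(z)\,e^{yu}=(e^{yu}n_-e^{-yu})\;e^{\frac{\Lambda_2}2-\frac{\theta\Lambda}{2\pi}}\;\varepsilon(z)\;e^{\frac{\Lambda_2}2-\frac{\theta\Lambda}{2\pi}}\;(e^{-yu}n_+e^{yu}),
\end{equation}
where $\varepsilon(z)$ is the conjugate of $k(z)^{-1}k(\bar z)$ by $r^{\Lambda/2\pi\I}e^{-\I xu}$. The element $e^{-\I xu}$ lies in $K$, and $\|\Ad(r^{\Lambda/2\pi\I})\|=O(r^c)$ with $c<1$ because $\Lambda\in\fa+2\I\omega$. So again $\varepsilon(z)\to1$.

Take any sequence $z\to\infty$ in this quadrant. After passing to a subsequence, $\theta$ converges and $y$ converges in $[0,\infty]$. Since $y=r\sin\theta$, either $\theta\to0$ or $y\to\infty$. In the first case \eqref{Winf} tends to a point $M_2[y_0]$, which lies in $\Xi$ by Lemma \ref{contract}. In the second case it tends to $e^{(1-t)\Lambda_2+t\Lambda_1}$ for some $t\in[0,\frac12]$, which lies in $\Xi$ because $\omega$ is convex. Hence \eqref{Winf} lies in $\Xi$ for all large $r$. As $(e^{yu})^*=e^{yu}$, so does $W(z)$.

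For ${\rm Re}\,z\le0$, use $\Psi_\pm=\bF_Ls_{1,\pm}$ and write $-z=re^{\I\theta}$ with $0\le\theta\le\pi/2$. Then \eqref{Winf} holds with the Gauss factors of $M_1$, and with the exponent $\frac{\Lambda_1}2+\frac{\theta\Lambda}{2\pi}$. The same argument applies, and the claim is proved.

\vspace{2mm}
{\bf Step 3. The bundle is trivial.}
Suppose it is not. By Grothendieck's theorem \cite{Gr}, $\mathcal P$ reduces to $H$, and the reduction is given by a nonzero cocharacter. Using the Weyl group, we may take the cocharacter to be dominant. Then the line bundle associated with some fundamental weight $\lambda$ has positive degree. It is a subbundle of $\mathcal P\times_GV_\lambda$, and its nonzero vectors lie in $\mathcal P\times_G\mathcal C_\lambda$. Choose a holomorphic section $\sigma$ of this line bundle whose only zero on $\mathbb P^1$ is $z=-\I$.

Write $\sigma=\Psi_\pm f_\pm$, with $f_\pm$ valued in $V_\lambda$. The function
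\[\phi(z)=\langle f_-(z),f_+(\bar z)\rangle\]
is holomorphic in the lower half plane and continuous up to $\RR\setminus\{0\}$. It vanishes at $-\I$.

The orbit map $G\to\mathcal C_\lambda$ is a submersion. So near $0$, and near $\infty$, there is a holomorphic section $\be$ of $\mathcal P$ in which $\sigma$ is a constant vector. Use these sections in Step 2. Then $\psi_-(z)f_-(z)=\psi_+(\bar z)f_+(\bar z)$, that is,
\begin{equation}\label{fW}
f_-(z)=W(z)f_+(\bar z).
\end{equation}
Let $D=\{r<|z|<R,\ {\rm Im}\,z<0\}$, with $r$ small and $R$ large. Define $W$ on the two semicircles of $\partial D$ by \eqref{W}, and on the negative and positive real segments by $M_1$ and $M_2$. By Step 2, $W$ is a continuous loop in $\Xi$. By \eqref{rh}, the relation \eqref{fW} holds on all of $\partial D$.

Thus $\phi=\langle Ww,w\rangle$ on $\partial D$, where $w(z)=f_+(\bar z)$ is a continuous loop in $\mathcal C_\lambda$. By Lemma \ref{wind} and the argument principle, $\phi$ has no zero in $D$. This contradicts $\phi(-\I)=0$.

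\vspace{2mm}
{\bf Step 4. The differential equation.}
Choose a global section $\be$ of $\mathcal P$ that agrees with $\be_\infty$ at the point $\infty$. Redefine $F_R,F_L$ by $\bF_R=\be F_R$ and $\bF_L=\be F_L$. These functions are now defined on the full slit planes, and they still satisfy \eqref{asy} and \eqref{jump}. So $F_R'F_R^{-1}$ and $F_L'F_L^{-1}$ glue to a holomorphic function $B\colon\CC^\times\to\g$.

Writing $\be_0=\be\,k(z)$, we see that
\[B(z)=-\frac{A}{2\pi\I z}+O(1)\quad\text{as }z\to0,\qquad\text{where }A=\Ad_{k(0)}X\in\g_0 .\]
At $\infty$, write the first factor in \eqref{asy} as $e^{\xi(z)}$. Then $\xi=O(z^{-1})$, and $\xi'=O(z^{-2})$ by Cauchy's estimate. Hence
\[B(z)=\I u+[\xi(z),\I u]-\frac{\Lambda}{2\pi\I z}+O(z^{-2}).\]
By Liouville's theorem, $B=\I u-A/(2\pi\I z)$. Projecting the last expansion to $\h$ gives $[A]=\Lambda$. So $F_R,F_L$ are the canonical solutions of \eqref{ode}, and $\nu(u,A)=s$. \qed

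\subsection{Proofs of Theorem \ref{main}(b) and Corollary \ref{polefree}}\label{secrest}
Let $M\mapsto A(M)$ be a holomorphic extension of $\nu(u)^{-1}$ to $U$. For $M\in\exp\fp$ we have $M\in N_-e^{[A(M)]}N_+$. So, for every fundamental weight $\lambda$,
\[\langle Mv_\lambda,v_\lambda\rangle=e^{\lambda([A(M)])}.\]
Both sides are holomorphic on the connected set $U$, and $\exp\fp$ is a totally real submanifold of maximal dimension. Hence the identity holds on $U$, and $U\subset N_-HN_+$. Since $U$ is $K$-invariant, $U\subset\mathcal I$. Theorem \ref{crown}(b) gives $U\subset\Xi$. This proves Theorem \ref{main}(b).

Now let $s\in\Xi\cdot\Xi^{-1}$. By Theorem \ref{main}(a), for each $u\in\fa_+$ there is a unique $A(u)\in\g_0$ with $\nu(u,A(u))=s$, and the differential of $\nu(u)$ at $A(u)$ is invertible. By the implicit function theorem, $A(u)$ is real analytic on $\fa_+$. By Proposition \ref{known}(b), it solves \eqref{iso}. If $s=\nu(u_0,A_0)$ with $A_0\in\g_0$, then $A(u_0)=A_0$. This proves Corollary \ref{polefree}. \qed

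\subsection{Example: matrices with positive real part}\label{secex}
A matrix $M$ with $M+M^*>0$ can be written as $g^*e^{\I Y}g$, with $g\in{\rm GL}_n(\CC)$ and $Y$ real diagonal with entries in $(-\frac\pi2,\frac\pi2)$. Thus $M=e^cM'$, where $c=\frac1n{\rm tr}\log M$ and $M'$ lies in the crown of ${\rm SL}_n(\CC)$. Adding the scalar $c$ to $A$ multiplies $s_-^{-1}s_+$ by $e^c$. So for ${\rm GL}_n$ the map $\nu(u)^{-1}$ is holomorphic on the whole tube $\{M+M^*>0\}$.

In particular, its expansion in homogeneous polynomials of $M-1$ converges on the operator norm ball $\|M-1\|<1$, for all $n$ and all real regular $u$. The radius $1$ is exact, because the first diagonal entry of $\nu(u)^{-1}(M)$ is $\log M_{11}$.

\section{The complex Alekseev-Meinrenken map}\label{sec4}
Section \ref{secgt} recalls the Gelfand-Tsetlin coordinates. Section \ref{secfc} shows that applying a univalent function to the Gelfand-Tsetlin eigenvalues is a holomorphic operation on matrices. Section \ref{secam} deduces Theorem \ref{cxam}.

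\subsection{The Gelfand-Tsetlin coordinates}\label{secgt}
We use the normalization of \cite{Xu}. For $A\in\Herm_0(n)$, let $P_k=P_k(A)\in{\rm U}(k)$ be the matrix of eigenvectors of $A^{(k)}$, ordered by decreasing eigenvalue and normalized to have a positive last row. Let $\lambda_i$ and $\mu_j$ be the eigenvalues of $A^{(k)}$ and $A^{(k+1)}$. Define $a_1,\dots,a_k$ by
\[(a_1,\dots,a_k)^t=P_k^{-1}(A_{1,k+1},\dots,A_{k,k+1})^t .\]
The arguments of the $a_i$, for $1\le k<n$, are the \emph{angles} of $A$. A matrix in $\Herm_0(n)$ is determined by the eigenvalues of its corners and by its angles. Subject to strict interlacing, these can be prescribed freely.

The Gelfand-Tsetlin torus acts by translating the angles. Its orbits contain real matrices, and the angles of real matrices are locally constant. Therefore, by Theorem \ref{am}, \emph{$\Gamma_{AM}$ exponentiates the eigenvalues and preserves the angles.}

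Write $P_{k+1}=\diag(P_k,1)\,L$, and let $p_j=L_{k+1,j}>0$. Expanding the characteristic polynomial of $A^{(k+1)}$, taking residues of the last diagonal entry of its resolvent, and using the eigenvector equation, we get
\begin{equation}\label{gt}
|a_i|^2=-\frac{\prod_j(\lambda_i-\mu_j)}{\prod_{l\ne i}(\lambda_i-\lambda_l)},\qquad
p_j^2=\frac{\prod_i(\mu_j-\lambda_i)}{\prod_{l\ne j}(\mu_j-\mu_l)},\qquad
L_{ij}=\frac{a_ip_j}{\mu_j-\lambda_i}\quad(i\le k).
\end{equation}

\subsection{A contour integral formula}\label{secfc}
Let $\Omega\subset\CC$ be open, invariant under complex conjugation, and star-shaped about a real point. Then $\Mat(\Omega)$ is open, invariant under $A\mapsto A^*$, and star-shaped about a real scalar matrix. Hence a holomorphic function on $\Mat(\Omega)$ is determined by its values on $\Herm_0(n)\cap\Mat(\Omega)$. We refer to this as the identity principle.

Let $f$ be an injective holomorphic function on $\Omega$ that is real and increasing on $\Omega\cap\RR$. For $A\in\Herm_0(n)\cap\Mat(\Omega)$, let $\Gamma_f(A)\in\Herm_0(n)$ be the matrix obtained by applying $f$ to the eigenvalues of all corners and keeping the angles.

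\begin{pro}\label{fc}
The map $\Gamma_f$ extends to a holomorphic map $\Mat(\Omega)\to\Mat(f(\Omega))$.
\end{pro}
\begin{proof}
The divided difference $(f(x)-f(y))/(x-y)$ is holomorphic and nowhere zero on the simply connected set $\Omega\times\Omega$. Let $\delta(x,y)$ be its square root that is positive at real points. For $A\in\Mat(\Omega)$ and $x,y\in\Omega$, put
\[
\alpha_k(x)=\delta(x,x)\,\frac{\det\delta(x,A^{(k+1)})}{\det\delta(x,A^{(k)})},\qquad
\beta_k(y)=\delta(y,y)\,\frac{\det\delta(y,A^{(k)})}{\det\delta(y,A^{(k+1)})},
\]
using the holomorphic functional calculus. These functions are holomorphic in $A$ and in $x,y$. Let $J=({\rm Id}_k\,|\,0)$, of size $k\times(k+1)$. Define a square matrix $Q_k(A)$ of size $k+1$ as follows. Its last row is the last row of $\beta_k(A^{(k+1)})$, and its first $k$ rows are
\begin{equation}\label{Q}
\frac1{(2\pi\I)^2}\oint\!\!\oint\frac{\alpha_k(x)\beta_k(y)}{\delta(x,y)^2}\,(x-A^{(k)})^{-1}J\,(y-A^{(k+1)})^{-1}\,dx\,dy .
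\end{equation}
The contours lie in $\Omega$ and surround the two spectra. Then $Q_k$ is holomorphic on $\Mat(\Omega)$.

Let $A\in\Herm_0(n)\cap\Mat(\Omega)$, and mark with a prime the data of $\Gamma_f(A)$. Since the angles are unchanged, \eqref{gt} gives
\[
a_i'=\alpha_k(\lambda_i)a_i,\qquad p_j'=\beta_k(\mu_j)p_j,\qquad
L_{ij}'=\frac{\alpha_k(\lambda_i)\beta_k(\mu_j)}{\delta(\lambda_i,\mu_j)^2}\,L_{ij}\quad(i\le k).
\]
For $f=\exp$ these ratios produce the hyperbolic sine factors in the formula of \cite{Xu}. The first $k$ rows of $L$ form the matrix $P_k^{-1}JP_{k+1}$. So evaluating \eqref{Q} by residues gives
\[Q_k(A)=\diag(P_k,1)\,L'\,P_{k+1}^{-1}.\]
In particular $Q_k(A)$ is unitary. By the identity principle, $Q_k(A)Q_k(A^*)^*=1$ on all of $\Mat(\Omega)$, so $Q_k$ is invertible there.

The matrices $C_k=P_k'P_k^{-1}$ satisfy
\[C_1=1,\qquad C_{k+1}=\diag(C_k,1)\,Q_k(A).\]
This recursion extends them to invertible holomorphic functions on $\Mat(\Omega)$. Hence
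\begin{equation}\label{Gamma}
\Gamma_f(A)=C_n(A)\,f(A)\,C_n(A)^{-1}
\end{equation}
is a holomorphic extension. By the identity principle, $\Gamma_f(A)^{(k)}$ and $f(A^{(k)})$ have the same characteristic polynomial for all $k$ and all $A\in\Mat(\Omega)$. So the image lies in $\Mat(f(\Omega))$.
\end{proof}

\subsection{Proof of Theorem \ref{cxam}}\label{secam}
Apply Proposition \ref{fc} to $\exp\colon\Sigma\to\Pi$ and to $\log\colon\Pi\to\Sigma$. The resulting maps are inverse to each other on the Hermitian matrices with strict interlacing, hence everywhere. So $\Gamma=\Gamma_{\exp}$ is a biholomorphism $\Mat(\Sigma)\to\Mat(\Pi)$. It agrees with $\Gamma_{AM}$ on $\Herm_0(n)$, and by continuity on $\Herm(n)$.

The bracket of $\Herm(n)$ extends holomorphically to a constant multiple of the linear bracket of $\mathfrak{gl}_n^*$. The bracket of $\Herm^+(n)$ extends to a constant multiple of the Semenov-Tian-Shansky bracket \cite{STS}, that is, the bracket of the dual group written in the entries of $s_-^{-1}s_+$. Both of the latter brackets are polynomial with real coefficients, and we normalize them so that the first is the linear part of the second at the identity matrix. By Theorem \ref{am} and the identity principle, $\Gamma$ intertwines the two extended brackets. Since $Q_k(0)=1$, formula \eqref{Gamma} shows that $d\Gamma$ is the identity at $0$. So the two constants are equal, and $\Gamma$ is Poisson for the brackets with real coefficients.

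Complex conjugation of a matrix in $\Herm_0(n)$ preserves the eigenvalues and changes the sign of the angles. Hence $\overline{\Gamma(\bar A)}=\Gamma(A)$ on $\Herm_0(n)$, and so on $\Mat(\Sigma)$. It follows that $\Gamma$ restricts to a real analytic Poisson diffeomorphism between the real points.

Finally, let $M\notin\Mat(\Pi)$. For small $\epsilon>0$, both matrices $M\pm\I\epsilon$ lie in $\Mat(\Pi)$, which proves density. Choose $k$ such that some of the eigenvalues $m_1,\dots,m_k$ of $M^{(k)}$ lie in $(-\infty,0]$. We have
\[{\rm tr}\,\Gamma^{-1}(M\pm\I\epsilon)^{(k)}=\sum_{i=1}^k\log(m_i\pm\I\epsilon).\]
If some $m_i$ is zero, this is unbounded as $\epsilon\to0$. Otherwise the two limits differ by $2\pi\I$ times the number of negative $m_i$. So $\Gamma^{-1}$ has no limit at $M$. \qed

\subsection{Example: 2 by 2 matrices}
Let $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ have eigenvalues $\mu_1,\mu_2$, and suppose that $a,\mu_1,\mu_2\in\Sigma$. Then
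\[
\Gamma(A)=\begin{pmatrix}e^a&\rho\,b\\ \rho\,c&e^{\mu_1}+e^{\mu_2}-e^a\end{pmatrix},\qquad
\rho=\sqrt{\frac{e^a-e^{\mu_1}}{a-\mu_1}}\;\sqrt{\frac{e^a-e^{\mu_2}}{a-\mu_2}} ,
\]
with the branches of Proposition \ref{fc}. No relation between $b$ and $c$ is assumed, and the formula stays regular when the eigenvalues collide.

\end{document}
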